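\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Coherent state transforms for arbitrary complexifiers:\\ rigidity and the L\'evy--Khintchine formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant uniformly convex Hamiltonian $h$ on the cotangent bundle of a compact symmetric space $M$ generates, in imaginary time, a ray of K\"ahler polarizations and a family of coherent state transforms. We determine when this family can be unitary. For the half-form norm, the quantizations along the ray form a flat family if and only if $M$ is locally a Lie group and $h$ is quadratic. Projective flatness already forces $M$ to be locally a group. If arbitrary positive measures on phase space are allowed, unitarity can be achieved at all times if and only if the quantized Hamiltonian satisfies a L\'evy--Khintchine formula. At large times it can be achieved for every $M$ and every $h$, by a measure carried by the Bohr--Sommerfeld fibers. For a polynomial Hamiltonian of degree greater than two, a positive measure therefore exists at all large times and at no small time.
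\end{abstract}

\tableofcontents

\section{Introduction}

The Hilbert space produced by geometric quantization depends on a polarization. A basic problem of the subject is to decide when the spaces attached to two polarizations are unitarily equivalent in a natural way. For translation-invariant polarizations of a symplectic vector space, the equivalence is provided by the Stone--von Neumann theorem and implemented by the Segal--Bargmann transform. For a compact Lie group $K$, Hall \cite{Hall94} constructed a unitary coherent state transform, given by the heat operator followed by analytic continuation. He later identified its target with the half-form K\"ahler quantization of $T^*K$ \cite{Hall02}.

Kirwin, Mour\~ao and Nunes \cite{KMN13,KMN14} placed Hall's transform in an infinite-dimensional family. Each invariant convex Hamiltonian $h$, called a complexifier, generates a \emph{Thiemann ray} of K\"ahler polarizations indexed by $\tau$ in the upper half-plane. It also determines the Kostant--Souriau--Heisenberg (KSH) map
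\[
C_{\tau,h}=(\text{analytic continuation})\circ e^{i\tau Q(h)},
\]
where $Q(h)$ acts on the isotypic component of highest weight $\lambda$ by $h(\lambda+\rho)$. They related the unitarity of this map to Mackey's theorem on covariant pairs \cite{Mackey}, and showed that it holds asymptotically on each component. They also state that only a quadratic $h$ yields a covariant pair \cite[Theorem 3.17]{KMN14}. The justification given there is an appeal to the form of the norm integrals, and the statement has to be modified (Remark \ref{periodic}).

Lempert and Sz\H{o}ke \cite{LS} kept the Hamiltonian equal to the kinetic energy and varied the configuration space. Sz\H{o}ke \cite{Szoke} proved that, among irreducible simply connected compact symmetric spaces, their field of Hilbert spaces is projectively flat only for groups. General complexifiers on symmetric spaces were studied by Baier, Ferreira, Hilgert, Mour\~ao and Nunes \cite{BFHMN}, who found that representation-dependent factors obstruct asymptotic unitarity.

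Two questions remain. Is Hall's transform the only exact case when the space and the Hamiltonian are both allowed to vary? And when the half-form norm fails, is there another positive measure on phase space for which the KSH map is unitary? The second question asks for a resolution of the identity for Thiemann's complexifier coherent states \cite{Thiemann}. We treat both for an arbitrary compact symmetric space $M=G/H$ and an arbitrary invariant, uniformly convex $h$. No upper bound on the growth of $h$ is assumed. The answer has three parts.

\smallskip
\noindent\textbf{1. The half-form norm.} (See Theorem \ref{rigid}.) The quantizations along the ray of $h$ form a flat family if and only if $M$ is locally a compact Lie group and $h$ is a quadratic polynomial. Thus no choice of $h$, and no choice of an invariant operator in place of $Q(h)$, gives a unitary family beyond Hall's. If the family is only projectively flat, then $M$ is still locally a group, and the spectrum of $Q(h)$ is that of a quadratic Hamiltonian. This extends Sz\H{o}ke's theorem from the kinetic energy to all complexifiers.

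\smallskip
\noindent\textbf{2. Arbitrary measures, all times.} (See Theorem \ref{LK}.) Positive measures making $C_{\tau,h}$ unitary exist for all $\tau$ if and only if
\[
h(\lambda+\rho)=h_0(\lambda+\rho)+\int\big(\varphi_\lambda(Z)-1-\ip{\nabla\varphi_\lambda(0)}{Z}\big)\,d\Pi(Z).
\]
Here $h_0$ is quadratic, $\varphi_\lambda$ is the spherical function on the noncompact dual of $M$, and $\Pi$ is a L\'evy measure. The heat kernel transforms of Hall and Stenzel \cite{Stenzel} have $\Pi=0$. In every other case $h$ grows at least exponentially in some direction.

\smallskip
\noindent\textbf{3. Arbitrary measures, large times.} (See Theorem \ref{BS}.) For every $M$ and $h$, and all large $\operatorname{Im}\tau$, there is a positive measure for which $C_{\tau,h}$ is exactly unitary and defines a covariant pair. The measure is carried by the Bohr--Sommerfeld fibers of the momentum space polarization. The threshold depends only on $M$ and on the lower bound for the Hessian of $h$.

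\smallskip
The proof of part 1 uses part 2. Projective flatness makes the half-form measures behave, on spherical functions, like the laws of a L\'evy process. These measures also form an exponential family, and we show that this rules out jumps. The spectrum is then quadratic, but this constrains $h$ only on a lattice. To recover $h$ itself, we differentiate in time and obtain an integral of a square that vanishes to infinite order as $\tau\to0$.

Several ingredients have precedents. The comparison of the limits $\tau\to0$ and $\tau\to i\infty$ is the method of \cite{Szoke}. The large-time limit in Section \ref{large} is the computation of \cite{Szoke,KMN14,BFHMN}, and we include it to fix its exact form. The L\'evy--Khintchine formula for convolution semigroups on symmetric spaces is due to Gangolli \cite{Gangolli64}. Here no convolution semigroup is given, and the moment problems are typically indeterminate. One-variable counterparts of parts 2 and 3 are the description of infinitely divisible Stieltjes moment sequences (see \cite{Berg}) and Bisgaard's theorem on strongly log-convex sequences \cite{Bisgaard}. For the circle, part 1 is a lattice version of Daniels' problem on exact saddlepoint approximations \cite{Daniels}. We do not treat non-invariant Hamiltonians or non-symmetric spaces.

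\section{K\"ahler structures on $T^*(G/H)$ and Thiemann rays}

Let $G$ be a compact connected Lie group with an involution, let $H$ be the identity component of its fixed group, and let $M=G/H$ have dimension $n\ge1$. Every compact symmetric space is finitely covered by such an $M$, and a group $K$ is obtained from $G=K\times K$. Write $\mathfrak g=\mathfrak h\oplus\fp$ and fix an inner product invariant under $G$ and the involution. Put $X=G_{\mathbb C}/H_{\mathbb C}$. The map $[g,u]\mapsto ge^{iu}H_{\mathbb C}$ is a diffeomorphism from $T^*M=G\times_H\fp$ onto $X$. Functions and measures on $\fp$ are called invariant if they are $\Ad_H$-invariant.

Let $\fa\subset\fp$ be maximal abelian, of dimension $r$, and identify $\fa^*$ with $\fa$. Let $\Sigma^+$ be the positive restricted roots, $m_\alpha$ their multiplicities, $\fa^+$ the open chamber, and $\rho=\frac12\sum m_\alpha\alpha$. The Jacobian of the exponential map of the noncompact dual is the smooth invariant function with
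\[
J(Z)=\prod_{\alpha\in\Sigma^+}\Big(\frac{\sinh\alpha(Z)}{\alpha(Z)}\Big)^{m_\alpha},\qquad Z\in\fa .
\]
We say that $M$ is of \emph{group type} if $\Sigma^+$ is reduced and all $m_\alpha$ equal $2$. This holds exactly when $M$ is locally isometric to a compact Lie group with a bi-invariant metric \cite[Theorem 4.4, p.~82]{Loos}.

We recall some standard facts from \cite[Chapters IV and V]{Helgason}. The irreducible representations $\pi_\lambda$ having a unit $H$-fixed vector $v_\lambda$ are indexed by the set $\Lambda^+$ of dominant elements of a lattice $\Lambda\subset\fa$. Correspondingly $L^2(M)=\bigoplus E_\lambda$, and the elements of $E_\lambda$ extend holomorphically to $X$. Put
\[
\varphi_\lambda(Z)=\ip{\pi_\lambda(e^{iZ})v_\lambda}{v_\lambda},\qquad Z\in\fp .
\]
By Schur orthogonality, a holomorphic function $F=\sum F_\lambda$ on $X$ satisfies
\begin{equation}\label{orbit}
\int_G|F(ge^{iZ/2})|^2\,dg=\sum_\lambda\varphi_\lambda(Z)\,\|F_\lambda\|^2_{L^2(M)} .
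\end{equation}
On $\fa$ there is a finite, Weyl-invariant expansion
\begin{equation}\label{expansion}
\varphi_\lambda(Z)=\sum_{\xi\in\lambda-2\mathbb N\Sigma^+}a_{\lambda\xi}\,e^{\ip{\xi}{Z}},\qquad a_{\lambda\xi}\ge0,\quad\sum_\xi a_{\lambda\xi}=1 .
\end{equation}
The function $\varphi_\lambda$ is an eigenfunction of the radial Laplacian $\Delta_\fa+\sum m_\alpha\coth\alpha\,\partial_\alpha$ with eigenvalue $|\lambda+\rho|^2-|\rho|^2$. Its leading coefficient $c_\lambda=a_{\lambda\lambda}$ is given by the Gindikin--Karpelevich formula
\begin{equation}\label{GK}
c_\lambda=\mathrm{const}\prod_{\alpha\ \mathrm{indivisible}}\frac{2^{-x_\alpha}\Gamma(x_\alpha)}{\Gamma\big(\frac12(x_\alpha+\frac12m_\alpha+1)\big)\,\Gamma\big(\frac12(x_\alpha+\frac12m_\alpha+m_{2\alpha})\big)},
\end{equation}
where $x_\alpha=\ip{\lambda+\rho}{\alpha}/|\alpha|^2$. By Stirling's formula,
\begin{equation}\label{csize}
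c_\lambda\asymp\prod_{\alpha\in\Sigma^+}\ip{\alpha}{\lambda+\rho}^{-m_\alpha/2}\qquad(\lambda\in\Lambda^+).
\end{equation}
If $M$ is of group type, then
\begin{equation}\label{Kirillov}
\varphi_\lambda(Z)J(Z)^{1/2}=\int_He^{\ip{\lambda+\rho}{\Ad_kZ}}\,dk .
\end{equation}
Our weights have the opposite sign to those of \cite{KMN14}.

Let $\Conv(M)$ be the set of smooth invariant functions $h$ on $\fp$ with $\Hess h\ge\delta I$ for some $\delta>0$. For $\tau$ in the upper half-plane $\mathbb C^+$, the polarization $\mathcal P_{\tau,h}$ is the pullback of the complex structure of $X$ by
\[
[g,Y]\longmapsto ge^{\tau u}H_{\mathbb C},\qquad u=\nabla h(Y).
\]
Let $\kappa(u)=\ip{u}{Y}-h(Y)$ be the Legendre transform of $h$, and put
\[
\Theta(u)=\sqrt{\det\Hess\kappa(u)}\le\delta^{-n/2},\qquad s=2\operatorname{Im}\tau .
\]
Since $h$ is finite everywhere, $\kappa$ is superlinear. Thus for each $a>0$ there is $C_a$ such that
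\begin{equation}\label{superlinear}
e^{a|su|}\le e^{sC_a}e^{s\kappa(u)/4}\qquad(u\in\fp,\ s>0).
\end{equation}
The gradient of $h$ preserves $\fa$. Its strong monotonicity, applied to $Y$ and the reflection of $Y$ in a root $\alpha$, gives
\begin{equation}\label{chamber}
\alpha(\nabla h(Y))\ge\delta\,\alpha(Y)\qquad(Y\in\fa^+,\ \alpha\in\Sigma^+).
\end{equation}

For an invariant positive measure $\nu$ on $\fp$, put $\hat\nu(\lambda)=\int\varphi_\lambda\,d\nu$. When these numbers are finite, let $\cH(\nu)$ be the space of holomorphic functions on $X$ with finite norm
\begin{equation}\label{norm}
\|F\|_\nu^2=\int_\fp\int_G|F(ge^{iZ/2})|^2\,dg\,d\nu(Z)=\sum_\lambda\hat\nu(\lambda)\|F_\lambda\|^2_{L^2(M)} .
\end{equation}
Every $G$-invariant measure on $X$ has this form.

The half-form quantization of $\mathcal P_{\tau,h}$ is $\cH(\nu^h_s)$, where $\nu^h_s$ is the image under $u\mapsto Z=su$ of
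\begin{equation}\label{halfform}
\Big(\frac{s}{2\pi}\Big)^{n/2}e^{-s\kappa(u)}J(su)^{1/2}\,\Theta(u)\,du .
\end{equation}
For groups this is \cite[Theorem 2.3 and Lemma 2.4]{KMN14}, written in the variable $u$. For symmetric spaces and $h=\frac12|Y|^2$ it is \cite[(2.2.1)]{Szoke}. The general formula follows by composing with $Y\mapsto\nabla h(Y)$, which multiplies the half-form density by $\sqrt{\det\Hess h}$; compare \cite{BFHMN}. The real part of $\tau$ drops out by invariance of $dg$.

We write $A_\lambda(s)=\hat\nu^h_s(\lambda)$. By \eqref{superlinear} these functions are finite and real-analytic on $(0,\infty)$. Following the curvature criterion of \cite[Theorem 9.2.1]{LS} and \cite[Theorem 2.1.1]{Szoke}, we call the Thiemann ray of $h$
\begin{itemize}
\item \emph{flat} if $\log A_\lambda(s)$ is affine in $s$ for every $\lambda$;
\item \emph{projectively flat} if $\log\big(A_\lambda(s)/A_0(s)\big)$ is affine in $s$ for every $\lambda$.
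\end{itemize}
By analyticity, it suffices to check either condition on an interval.

\section{Covariant pairs and the L\'evy--Khintchine formula}

\subsection{Covariant pairs versus moment sequences}

Let $Q(h)$ act on $E_\lambda$ by $h(\lambda+\rho)$, and let $C_{\tau,h}$ be $e^{i\tau Q(h)}$ followed by analytic continuation. It is defined on all of $L^2(M)$, because $h$ grows at least quadratically. For a $G$-finite function $f$ on $M$, put $\gamma(f)=C_{\tau,h}\,f\,C_{\tau,h}^{-1}$, acting on $G$-finite holomorphic functions.

\begin{proposition}\label{pair}
The map $C_{\tau,h}:L^2(M)\to\cH(\nu)$ is unitary if and only if
\begin{equation}\label{moment}
\hat\nu(\lambda)=e^{sh(\lambda+\rho)}\qquad\text{for all }\lambda\in\Lambda^+ .
\end{equation}
For $\nu\neq0$, the map $\gamma$ is a $*$-representation if and only if \eqref{moment} holds up to a factor independent of $\lambda$. In that case $\gamma$ extends to a covariant pair for $(G,C^0(M))$.
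\end{proposition}

\begin{proof}
The first statement, including surjectivity, follows from \eqref{norm}. Write $C=C_{\tau,h}$ and $r_\lambda=\hat\nu(\lambda)e^{-sh(\lambda+\rho)}$. For $f\in E_\lambda$,
\[
\ip{\gamma(f)C1}{Cf}_\nu=r_\lambda\|f\|^2,\qquad \ip{C1}{\gamma(\bar f)Cf}_\nu=r_0\|f\|^2 .
\]
So the $*$-property forces $r_\lambda=r_0$. Conversely, if $r_\lambda$ is constant, a multiple of $C$ is unitary and $G$-equivariant, and it transports the standard covariant pair.
\end{proof}

In particular, the ray is flat if $C_{\tau,h}$ is unitary for the half-form norm at all times. It is projectively flat if $C_{\tau,h}$ defines a covariant pair at all times. The same holds with any $G$-invariant self-adjoint operator in place of $Q(h)$.

Let $\cA$ be the real span of the linearly independent functions $\varphi_\lambda$.

\begin{lemma}\label{algebra}
The space $\cA$ is an algebra with the following properties.
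\begin{enumerate}
\item There are $\Psi\in\cA$ and $c,C>0$ with
\[
c|Z|^2\le\Psi(Z)\le C|Z|^2e^{C|Z|},\qquad 1+\Psi(Z)\ge ce^{c|Z|}.
\]
\item For every smooth invariant real function $f$ and every $N$, there is $P\in\cA$ with $f-P=O(|Z|^N)$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposing tensor products shows that $\cA$ is an algebra. The function $\varphi_\lambda(-Z)$ is the spherical function of the dual representation. Choose $\lambda_1,\dots,\lambda_r\in\Lambda^+$ spanning $\fa$, and put
\[
\Psi(Z)=\sum_j\big(\varphi_{\lambda_j}(Z)+\varphi_{\lambda_j}(-Z)-2\big).
\]
By \eqref{expansion}, on $\fa$ this is a positive combination of functions $\cosh\ip{\xi}{Z}-1$, and the $\xi$ span $\fa$. This gives (1).

The $G$-finite holomorphic functions on the affine variety $X$ form an algebra containing local coordinates at the base point. Hence one of them, $F$, satisfies $F(e^{iZ})-f(Z)=O(|Z|^N)$. The $H$-average of $F(e^{iZ})$ is a linear combination of the $\varphi_\lambda$. Its real part proves (2).
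\end{proof}

Call a real sequence indexed by $\Lambda^+$ a \emph{moment sequence} if it equals $\hat\nu$ for some invariant positive measure $\nu$.

\begin{lemma}\label{closed}
Suppose that $\sup_j\hat\nu_j(\lambda)<\infty$ for each $\lambda$. Then, along a subsequence, $\int f\,d\nu_j\to\int f\,d\nu$ for some invariant positive measure $\nu$ and every continuous $f$ of at most exponential growth. Moment sequences are closed under pointwise limits, sums and products.
\end{lemma}

\begin{proof}
The integrals of $(1+\Psi)^N\in\cA$ are bounded for every $N$. This gives tightness and uniform integrability, hence the first statement and closure under limits. Closure under sums is clear.

For products, use the Cartan decomposition to write $e^{iZ}ke^{iZ'}\in e^{iZ''}H$, where $k\in H$. Since $\int_H\pi_\lambda(k)\,dk$ is the projection onto $v_\lambda$,
\[
\varphi_\lambda(Z)\varphi_\lambda(Z')=\int_H\varphi_\lambda(Z'')\,dk .
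\]
The image of $\nu\otimes dk\otimes\nu'$ under $Z''$, averaged over $H$, therefore has moments $\hat\nu\hat\nu'$.
\end{proof}

\subsection{Unitarity at all times}

\begin{theorem}\label{LK}
For a real sequence $(q_\lambda)_{\lambda\in\Lambda^+}$, the following are equivalent.
\begin{enumerate}
\item $e^{sq}$ is a moment sequence for every $s>0$.
\item $e^{s_jq}$ is a moment sequence for some sequence of positive times $s_j\to0$.
\item There are an invariant convex polynomial $h_0$ of degree at most two, and an invariant positive measure $\Pi$ on $\fp\setminus\{0\}$ with $\int|Z|^2e^{a|Z|}d\Pi<\infty$ for all $a$, such that
\begin{equation}\label{LKformula}
q_\lambda=h_0(\lambda+\rho)+\int\big(\varphi_\lambda(Z)-1-\ip{\nabla\varphi_\lambda(0)}{Z}\big)\,d\Pi(Z).
\end{equation}
\end{enumerate}
One can take $\Pi=0$ if measures $\nu_j$ representing the sequences in (2) satisfy
\begin{equation}\label{nojump}
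s_j^{-1}\int_{|Z|>\varepsilon}\Psi\,d\nu_j\longrightarrow0\qquad\text{for every }\varepsilon>0 .
\end{equation}
\end{theorem}

\begin{proof}
The space $\fp$ is the sum of the fixed space $\fp^H$, which is central in $\mathfrak g$, and pairwise inequivalent irreducible $H$-modules. An invariant symmetric operator $S$ on $\fp$ is scalar on each of the latter. Using the Laplace eigenvalue on each factor, we get
\begin{equation}\label{quadratic}
\begin{aligned}
\operatorname{tr}\big(S\Hess\varphi_\lambda(0)\big)&=\ip{S(\lambda+\rho)}{\lambda+\rho}-\ip{S\rho}{\rho},\\
\ip{\nabla\varphi_\lambda(0)}{b}&=\ip{\lambda+\rho}{b}\qquad(b\in\fp^H).
\end{aligned}
\end{equation}

(3)$\Rightarrow$(1). By Lemma \ref{closed}, the sequences satisfying (1) form a convex cone closed under pointwise limits. The cone contains all constants. It contains every moment sequence $\hat\nu$, by the exponential series. Hence it contains the limits as $\varepsilon\to0$ of
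\[
\varepsilon^{-1}\big(\varphi_\lambda(\varepsilon b)-1\big)\qquad\text{and}\qquad\varepsilon^{-2}\int\big(\varphi_\lambda(\varepsilon Z)-1\big)\,d\gamma_S(Z),
\]
where $b\in\fp^H$ and $\gamma_S$ is the centered Gaussian with invariant covariance $S\ge0$. By \eqref{quadratic}, it contains $h_0(\lambda+\rho)$. It also contains the integral in \eqref{LKformula} restricted to $|Z|>\varepsilon$, since $\int_{|Z|>\varepsilon}Z\,d\Pi\in\fp^H$. Now let $\varepsilon\to0$.

(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Subtracting a constant, assume $q_0=0$, so that the $\nu_j$ are probability measures. Define a linear functional $L$ on $\cA$ by $L\varphi_\lambda=q_\lambda$. For $P\in\cA$,
\begin{equation}\label{generator}
\int P\,d\nu_j=P(0)+s_jLP+O(s_j^2).
\end{equation}
The measures $s_j^{-1}\Psi\nu_j$ therefore have convergent moments. Pass to a subsequence along which they converge to a measure $\sigma$ as in Lemma \ref{closed}, and put $\Pi=\Psi^{-1}\sigma$ on $\fp\setminus\{0\}$. This measure has the integrability required in (3), and \eqref{nojump} implies $\Pi=0$.

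Write
\[
\varphi_\lambda(Z)-1=\ip{\nabla\varphi_\lambda(0)}{Z}+\tfrac12\ip{\Hess\varphi_\lambda(0)Z}{Z}+R_\lambda(Z).
\]
The quotient $R_\lambda/\Psi$ is continuous, vanishes at $0$, and has at most exponential growth. Thus $s_j^{-1}\int R_\lambda\,d\nu_j\to\int R_\lambda\,d\Pi$.

The matrices $s_j^{-1}\int Z\otimes Z\,d\nu_j$ are bounded. Along a further subsequence they converge to $S+\int Z\otimes Z\,d\Pi$, where $S$ is invariant, and $S\ge0$ by lower semicontinuity.

By \eqref{generator} with $P=\varphi_\lambda$, the remaining term $s_j^{-1}\ip{\nabla\varphi_\lambda(0)}{\int Z\,d\nu_j}$ converges for every $\lambda$. Its limit is $\ip{\nabla\varphi_\lambda(0)}{b}$ for some $b$ in the span of the vectors $\nabla\varphi_\lambda(0)$, which lies in $\fp^H$. Adding the three limits and using \eqref{quadratic} gives \eqref{LKformula}.
\end{proof}

By Proposition \ref{pair}, formula \eqref{LKformula} for $q_\lambda=h(\lambda+\rho)$ characterizes the complexifiers that admit unitary transforms at all times. Non-quadratic examples exist. In group type, \eqref{Kirillov} shows that $h(Y)=\frac12|Y|^2+\int_He^{\ip{Y}{\Ad_kZ_0}}dk$ is one for every $Z_0\ne0$.

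\begin{lemma}\label{growth}
If $\Pi\ne0$ in \eqref{LKformula}, then $q_{N\lambda}$ grows at least exponentially in $N$ for some $\lambda\in\Lambda^+$.
\end{lemma}

\begin{proof}
The integrand in \eqref{LKformula} is nonnegative, because $\varphi_\lambda$ is convex along lines through $0$. Choose $Z_0\ne0$ in $\operatorname{supp}\Pi\cap\overline{\fa^+}$, and $\lambda\in\Lambda^+$ with $\ip{\lambda}{Z_0}>0$. On a small invariant neighborhood of the orbit of $Z_0$, \eqref{expansion} gives $\varphi_{N\lambda}\ge c_{N\lambda}e^{\varepsilon N}$ for some $\varepsilon>0$. By \eqref{csize}, $c_{N\lambda}$ decays at most polynomially. The other terms are bounded by polynomials in $N$.
\end{proof}

\subsection{Unitarity at large times and Bohr--Sommerfeld fibers}

For $\mu\in\Lambda^+$, let $B_\mu=G\times_H\Ad_H(\mu+\rho)\subset T^*M$. For a group these are the Bohr--Sommerfeld fibers of the Kirwin--Wu momentum space polarization \cite{KMN14}, and we use the same name in general. In the coordinate $Z$ of \eqref{norm}, $B_\mu$ corresponds to the orbit of
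\[
Z_\mu=s\nabla h(\mu+\rho).
\]

\begin{theorem}\label{BS}
There are $s_0,c,C>0$, depending only on $M$, with the following property. Let $h\in\Conv(M)$ satisfy $\Hess h\ge\delta I$, and let $s\delta\ge s_0$. Then there are positive numbers
\[
w_\mu=y_\mu\,\frac{e^{sh(\mu+\rho)}}{\varphi_\mu(Z_\mu)},\qquad\sup_\mu|y_\mu-1|\le Ce^{-cs\delta},
\]
such that $C_{\tau,h}$ is unitary from $L^2(M)$ onto the space of holomorphic functions on $X$ with finite norm
\[
\|F\|^2=\sum_{\mu\in\Lambda^+}w_\mu\int_G|F(ge^{iZ_\mu/2})|^2\,dg .
\]
In particular, $C_{\tau,h}$ defines a covariant pair on this space.
\end{theorem}

We first need a bound that is uniform in the weight. Its proof follows Gangolli's estimate for the Harish-Chandra series \cite{Gangolli71}.

\begin{lemma}\label{uniform}
There are $R,C>0$ such that, for all $\lambda\in\Lambda^+$ and $Z\in R\rho+\overline{\fa^+}$,
\[
c_\lambda e^{\ip{\lambda}{Z}}\le\varphi_\lambda(Z)\le Cc_\lambda e^{\ip{\lambda}{Z}} .
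\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{expansion}. Fix $\lambda$ and write $a_\xi=a_{\lambda\xi}$ and $\beta=\lambda-\xi$. The radial Laplace equation gives
\[
\ip{\beta}{\lambda+\xi+2\rho}\,a_\xi=2\sum_{\alpha\in\Sigma^+}m_\alpha\sum_{l\ge1}\ip{\xi+2l\alpha}{\alpha}\,a_{\xi+2l\alpha}.
\]
Suppose that $\xi\ne\lambda$ is dominant. If $a_{\xi+2l\alpha}\ne0$, then $\beta-2l\alpha$ is a nonnegative combination of positive roots. Therefore
\[
\ip{\beta}{\lambda+\xi+2\rho}\ge2l\ip{\alpha}{\xi+2\rho}\ge c'\ip{\xi+2l\alpha}{\alpha},
\]
with $c'>0$ depending only on $M$. It follows that $a_\xi\le C_1\sum_{\alpha,l}a_{\xi+2l\alpha}$.

Choose $R_1>0$ with $C_1\sum_{\alpha,l}e^{-2lR_1\ip{\alpha}{\rho}}\le1$. Induction on $\ip{\beta}{\rho}$ gives $a_\xi\le c_\lambda e^{R_1\ip{\beta}{\rho}}$. For dominant $\xi$ one uses the inequality just proved. For other $\xi$ one passes to the dominant Weyl conjugate, which has the same coefficient and a smaller value of $\ip{\beta}{\rho}$. Summing \eqref{expansion} gives the upper bound with $R=R_1+1$ and $C=\sum_{\beta\in2\mathbb N\Sigma^+}e^{-\ip{\beta}{\rho}}$.
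\end{proof}

\begin{proof}[Proof of Theorem \ref{BS}]
By Proposition \ref{pair}, we must solve $\sum_\mu w_\mu\varphi_\lambda(Z_\mu)=e^{sh(\lambda+\rho)}$. In terms of $y$, this is the system $\sum_\mu T_{\lambda\mu}y_\mu=1$, where
\[
T_{\lambda\mu}=\frac{\varphi_\lambda(Z_\mu)}{\varphi_\mu(Z_\mu)}\,e^{s(h(\mu+\rho)-h(\lambda+\rho))},\qquad T_{\lambda\lambda}=1 .
\]
By \eqref{chamber}, $Z_\mu\in s\delta\rho+\overline{\fa^+}$, so Lemma \ref{uniform} applies once $s\delta\ge R$. By \eqref{csize}, $c_\lambda/c_\mu\le C(1+|\lambda-\mu|)^{n/2}$. By uniform convexity,
\[
h(\lambda+\rho)-h(\mu+\rho)-\ip{\nabla h(\mu+\rho)}{\lambda-\mu}\ge\tfrac\delta2|\lambda-\mu|^2 .
\]
Together these give
\[
0<T_{\lambda\mu}\le C(1+|\lambda-\mu|)^{n/2}e^{-s\delta|\lambda-\mu|^2/2}.
\]
Since $\Lambda$ is a lattice, $T-I$ has norm at most $Ce^{-cs\delta}$ on $\ell^\infty(\Lambda^+)$. For $s_0$ large this is at most $\frac13$. The Neumann series then gives a solution with $\|y-1\|_\infty\le\frac32Ce^{-cs\delta}\le\frac12$.
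\end{proof}

\begin{corollary}\label{times}
For $h\in\Conv(M)$, let $\mathcal S(h)$ be the set of $s=2\operatorname{Im}\tau>0$ for which some invariant positive measure makes $C_{\tau,h}$ unitary. Then $\mathcal S(h)$ is a closed subsemigroup of $(0,\infty)$ containing $[s_0/\delta,\infty)$. It is all of $(0,\infty)$ if $h(\lambda+\rho)$ satisfies \eqref{LKformula}, and it is bounded away from $0$ otherwise. The second case occurs whenever $h$ is a polynomial of degree greater than two.
\end{corollary}

\begin{proof}
Combine Lemma \ref{closed} with Theorems \ref{LK} and \ref{BS}. If $h$ is a polynomial satisfying \eqref{LKformula}, then $\Pi=0$ by Lemma \ref{growth}. Since $\rho+\Lambda^+$ is Zariski dense in $\fa$, this forces $h=h_0$.
\end{proof}

\section{Rigidity of half-form quantization}

We now return to the measures \eqref{halfform}.

\begin{theorem}\label{rigid}
Let $h\in\Conv(M)$.
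\begin{enumerate}
\item If the Thiemann ray of $h$ is projectively flat, then $M$ is of group type, and $h$ agrees on $\rho+\Lambda^+$ with a quadratic polynomial $h_0\in\Conv(M)$.
\item The ray is flat if and only if $M$ is of group type and $h$ is a quadratic polynomial. In that case $C_{\tau,h}$ is unitary for the half-form norm for all $\tau\in\mathbb C^+$.
\end{enumerate}
\end{theorem}

The ``if'' part of (2) is Hall's theorem \cite{Hall94,Hall02}. In our notation it follows from \eqref{Kirillov}, which gives
\begin{equation}\label{Hall}
A_\lambda(s)=\Big(\frac s{2\pi}\Big)^{n/2}\int_\fp e^{s(\ip{\lambda+\rho}{u}-\kappa(u))}\Theta(u)\,du=e^{sh(\lambda+\rho)},
\end{equation}
the integral being Gaussian. The rest of the theorem is proved in the next three subsections. Adding a constant to $h$ does not affect the statement, so we assume from now on that $\kappa\ge0$.

\subsection{The $s\to+\infty$ asymptotics}\label{large}

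\begin{lemma}\label{infinity}
There is $c_M>0$, independent of $h$ and $\lambda$, such that
\[
\lim_{s\to\infty}A_\lambda(s)e^{-sh(\lambda+\rho)}=\ell_\lambda:=c_M\,c_\lambda\prod_{\alpha\in\Sigma^+}\ip{\alpha}{\lambda+\rho}^{m_\alpha/2}.
\]
\end{lemma}

\begin{proof}
Let $u\in\fa^+$ and $Y=\nabla\kappa(u)$. Equivariance gives $\Hess\kappa(u)[\zeta,u]=[\zeta,Y]$ for $\zeta\in\mathfrak h$. Hence
\[
\Theta(u)=\det(\Hess\kappa|_\fa)^{1/2}\prod_\alpha\big(\alpha(Y)/\alpha(u)\big)^{m_\alpha/2}.
\]
Polar coordinates on $\fp$ have Jacobian proportional to $\prod\alpha(u)^{m_\alpha}$. The powers of $\alpha(u)$ cancel, and we obtain
\[
A_\lambda(s)=c_M\Big(\frac s{2\pi}\Big)^{r/2}\int_{\fa^+}e^{s(\ip{\lambda+\rho}{u}-\kappa(u))}\,b_\lambda(su)\prod_\alpha\alpha(Y)^{m_\alpha/2}\det(\Hess\kappa|_\fa)^{1/2}\,du,
\]
where
\[
b_\lambda(Z)=e^{-\ip{\lambda}{Z}}\varphi_\lambda(Z)\prod_\alpha(1-e^{-2\alpha(Z)})^{m_\alpha/2}.
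\]
By \eqref{expansion}, $0\le b_\lambda\le1$ on $\fa^+$, and $b_\lambda(su)\to c_\lambda$ locally uniformly in $u$. The remaining amplitude grows at most polynomially, since $\Hess\kappa\le\delta^{-1}$. The phase is concave, with a nondegenerate maximum $h(\lambda+\rho)$ at $u=\nabla h(\lambda+\rho)\in\fa^+$. At that point $Y=\lambda+\rho$. Laplace's method gives the limit.
\end{proof}

The next lemma is due to Sz\H{o}ke \cite[Sections 5 and 6]{Szoke} in the irreducible case. We include a short proof.

\begin{lemma}\label{grouptype}
If $\ell_\lambda$ is independent of $\lambda$, then $M$ is of group type.
\end{lemma}

\begin{proof}
For indivisible $\alpha$, put $d_\alpha=\frac12(m_\alpha+m_{2\alpha})$, and let $f_\alpha(x)$ be $x^{d_\alpha}$ times the corresponding factor of \eqref{GK}. Then $\ell_\lambda=\mathrm{const}\prod f_\alpha(x_\alpha)$. Stirling's series gives $\log f_\alpha(x)\sim\sum_{k\ge0}\gamma_{\alpha,k}x^{-k}$.

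Suppose that some $\gamma_{\alpha,k}$ with $k\ge1$ is nonzero, and take the least such $k$. Expanding $\log\ell_{N\lambda}$ as $N\to\infty$ gives
\[
\sum_\alpha\gamma_{\alpha,k}|\alpha|^{2k}\ip{\alpha}{\lambda}^{-k}=0
\]
for all regular $\lambda\in\Lambda^+$, hence identically. This is impossible, because the terms have poles on distinct hyperplanes.

Thus $f_\alpha(x+2)/f_\alpha(x)=1+O(x^{-\infty})$. This quotient equals
\[
\frac{(x+2)^{d_\alpha}x^{1-d_\alpha}(x+1)}{(x+\frac12m_\alpha+1)(x+\frac12m_\alpha+m_{2\alpha})},
\]
which is holomorphic at infinity. So it is identically $1$ for $x>0$. Letting $x\to0$ gives $d_\alpha=1$ and $(\frac12m_\alpha+1)(\frac12m_\alpha+m_{2\alpha})=2$. Hence $m_\alpha=2$ and $m_{2\alpha}=0$.
\end{proof}

\subsection{The $s\to0$ asymptotics and the absence of jumps}

As $s\to0$, the mass of \eqref{halfform} escapes to $u=\infty$, where $h$ need not have any asymptotic expansion. Laplace's method is therefore unavailable. We work instead along a suitably chosen sequence of times.

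\begin{proof}[Proof of Theorem \ref{rigid} (1)]
Let $P_s=\nu^h_s/A_0(s)$. By assumption, the moments of these probability measures have the form
\[
\hat P_s(\lambda)=D_\lambda e^{sq_\lambda}.
\]
Put
\[
N(s)=\int e^{-s\kappa}\Theta\,du,\qquad\widetilde N(s)=\int e^{-s\kappa}J(su)^{1/2}\Theta\,du .
\]
The function $N$ is decreasing. Since $1\le J^{1/2}\le e^{C|Z|}$, \eqref{superlinear} gives
\begin{equation}\label{NN}
N(s)\le\widetilde N(s)\le e^{Cs}N(3s/4).
\end{equation}
Also $N(s)=O(s^{-n})$ as $s\to0$, because $\Theta$ is bounded and $\kappa\ge|u|-C$. Hence there is a sequence $s_j\to0$ with
\begin{equation}\label{doubling}
N(s_j/4)\le4^{n+1}N(s_j).
\end{equation}
Otherwise, iterating the reverse inequality would contradict the bound on $N$.

\emph{Step 1: $D_\lambda=1$.} For every $a$, \eqref{superlinear} gives
\[
\int e^{a|Z|}\,dP_s\le e^{sC'_a}\,\frac{N(3s/4)}{N(s)} .
\]
Along $s_j$, the upper limit of the right side is at most $4^{n+1}$, whatever the value of $a$. It follows that $P_{s_j}$ converges to the point mass at $0$, and that functions of exponential growth are uniformly integrable. Thus $\hat P_{s_j}(\lambda)\to1$, and $D_\lambda=1$.

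Comparison with Lemma \ref{infinity} now gives
\[
q_\lambda=h(\lambda+\rho)-h(\rho),\qquad\ell_\lambda=\ell_0 .
\]
By Lemma \ref{grouptype}, $M$ is of group type.

\emph{Step 2: no jumps.} Since $\hat P_s=e^{sq}$ and $\Psi(0)=0$, we have $\int\Psi\,dP_s=O(s)$. Apply this at time $s_j/2$, and use $\Psi\ge c|Z|^2$, $J\ge1$, \eqref{NN} and \eqref{doubling}. The result is
\begin{equation}\label{halftime}
\int|s_ju|^2e^{-s_j\kappa/2}\,\Theta\,du\le Cs_j\widetilde N(s_j/2)\le C's_jN(s_j).
\end{equation}
Fix $\varepsilon,a>0$. Where $|Z|=|su|>\varepsilon$, Lemma \ref{algebra} and \eqref{superlinear} give
\[
\Psi(Z)J(Z)^{1/2}\le Ce^{-a\varepsilon}|Z|^2e^{(a+C)|Z|}\le Ce^{-a\varepsilon}e^{sC''_a}|su|^2e^{s\kappa/2},
\]
with $C$ independent of $a$. Integrating and using \eqref{halftime}, we find
\[
\limsup_{j\to\infty}\ s_j^{-1}\int_{|Z|>\varepsilon}\Psi\,dP_{s_j}\le C''e^{-a\varepsilon},
\]
with $C''$ independent of $a$. Letting $a\to\infty$ proves \eqref{nojump}.

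By Theorem \ref{LK}, $h$ agrees on $\rho+\Lambda^+$ with an invariant polynomial $h_0$ of degree at most two. Since $h(Y)\ge\frac\delta2|Y|^2-C(1+|Y|)$, the quadratic part of $h_0$ is at least $\frac\delta2|Y|^2$ on $\overline{\fa^+}$. By invariance the same holds on $\fp$, so $h_0\in\Conv(M)$.
\end{proof}

\subsection{From the spectrum to the Hamiltonian}

\begin{proof}[Proof of Theorem \ref{rigid} (2)]
Suppose that the ray is flat. By (1), $M$ is of group type. Let $h_0$ be as in (1), and let $\kappa_0$ and $\Theta_0$ be the corresponding Legendre transform and density. Thus $\kappa_0$ is an invariant quadratic polynomial and $\Theta_0$ is constant.

The limit $\ell_\lambda$ does not depend on the Hamiltonian, so \eqref{Hall} applied to $h_0$ gives $\ell_\lambda=1$. Flatness and Lemma \ref{infinity} then give
\[
A_\lambda(s)=e^{sh(\lambda+\rho)}=e^{sh_0(\lambda+\rho)} .
\]
Hence $\nu_s^h$ and $\nu_s^{h_0}$ have the same integrals on $\cA$, for every $s$.

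For an invariant polynomial $p$ on $\fp$, put
\[
I_p(s)=\int p\,e^{-s\kappa}\Theta\,du,\qquad I^0_p(s)=\int p\,e^{-s\kappa_0}\Theta_0\,du .
\]
We claim that
\begin{equation}\label{flatdiff}
I_p(s)-I_p^0(s)=O(s^\infty)\qquad(s\to0).
\end{equation}
We may take $p$ homogeneous of degree $d$. With $f=pJ^{-1/2}$,
\[
I_p(s)-I^0_p(s)=(2\pi/s)^{n/2}s^{-d}\int f\,d(\nu^h_s-\nu_s^{h_0}).
\]
Given $k$, Lemma \ref{algebra} provides $P\in\cA$ with $f-P=O(|Z|^{2k})$ at $0$. For suitable $C$ and $k'$ we then have, on all of $\fp$,
\[
|f-P|\le P_1:=C\,\Psi^k(1+\Psi)^{k'}\in\cA .
\]
The two measures agree on $P$ and on $P_1$. Therefore
\[
\Big|\int f\,d(\nu^h_s-\nu^{h_0}_s)\Big|\le2\int P_1\,d\nu_s^{h_0}=O(s^k),
\]
because $\nu_s^{h_0}$ is $J^{1/2}$ times a Gaussian measure with bounded mass and with mean and covariance $O(s)$. Since $k$ is arbitrary, \eqref{flatdiff} follows.

Each derivative of $I_p$ and $I_p^0$ is bounded by a power of $1/s$ as $s\to0$. For a $C^2$ function $R$ and $\eta>0$, Taylor's formula gives
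\[
|R'(s)|\le\frac2\eta\sup_{[s,s+\eta]}|R|+\eta\sup_{[s,s+\eta]}|R''| .
\]
Taking $\eta$ to be a high power of $s$ shows that \eqref{flatdiff} also holds for the first derivatives, and then for the second.

Finally, consider
\[
V(s)=\int(\kappa-\kappa_0)^2e^{-s\kappa}\,\Theta\,du=I_1''(s)+2I'_{\kappa_0}(s)+I_{\kappa_0^2}(s).
\]
The same combination of the functions $I^0_p$ vanishes identically. Hence $V(s)=O(s^\infty)$ as $s\to0$. But $V$ is nonnegative, and it is nonincreasing in $s$ because $\kappa\ge0$. So $V=0$. Since $\Theta>0$, we conclude that $\kappa=\kappa_0$, and therefore $h=h_0$.
\end{proof}

\begin{corollary}
Suppose that $C_{\tau,h}$ is unitary for the half-form norm for a set of values of $\operatorname{Im}\tau$ with an accumulation point in $(0,\infty)$. Then $M$ is of group type and $h$ is a quadratic polynomial.
\end{corollary}

\begin{proof}
By analyticity, $A_\lambda(s)=e^{sh(\lambda+\rho)}$ for all $s>0$, so the ray is flat.
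\end{proof}

\begin{remark}\label{periodic}
In Theorem \ref{rigid} (1) one cannot conclude that $h=h_0$. On the circle, with $\Lambda=\mathbb Z$, take $h(Y)=\frac12Y^2+v(Y)$, where $v$ is smooth and $1$-periodic and $v''>-1$. Then
\[
A_\lambda(s)e^{-sh(\lambda)}=\sqrt{\frac s{2\pi}}\int_{\mathbb R}e^{-s\left(h(\lambda)-h(Y)-h'(Y)(\lambda-Y)\right)}\sqrt{h''(Y)}\,dY .
\]
The substitution $Y\mapsto Y+\lambda$ shows that this is independent of $\lambda$. By Proposition \ref{pair}, the KSH map defines a covariant pair at every time, even when $v$ is not constant. Thus \cite[Theorem 3.17 (2)]{KMN14} does not hold as stated. Covariant pairs along the whole ray force the spectrum to be quadratic, and unitarity along the whole ray forces the Hamiltonian to be quadratic.
\end{remark}

\end{document}
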